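\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\nmod}{\operatorname{mod}^{\rm nil}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\BH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\K}{\mathbf k}
\newcommand{\sqq}{\mathbf v}
\newcommand{\ep}{\varepsilon}
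\newcommand{\iLa}{\Lambda^\imath}
\newcommand{\ch}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}(\K Q)}
\newcommand{\iH}{\widetilde{\mathcal H}(\K Q,\tau)}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUio}{\widetilde{\mathbf U}^{\imath 0}}
\newcommand{\tk}{\widetilde k}
\newcommand{\tK}{\widetilde K}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[A short proof of the Hall algebra realization of $\imath$quantum groups]{A short proof of the Hall algebra realization of $\imath$quantum groups of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 16G20.}
\keywords{Hall algebras, Quantum symmetric pairs, Skew derivations, Letzter map}

\begin{abstract}
Lu and Wang embedded the quasi-split universal $\imath$quantum group attached to a virtually acyclic $\imath$quiver into its $\imath$Hall algebra. We give a short proof of their theorem, valid for all $\imath$quivers without loops, which uses neither the $\imath$Serre relations nor singularity categories.
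\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

By the work of Ringel and Green \cite{Rin90, Gr95}, half of a quantum group embeds into the Hall algebra $\tH$ of a quiver $Q$ over $\K=\mathbb F_q$. Bridgeland \cite{Br13} reached the whole quantum group by using $2$-periodic complexes; see also \cite{Gor13, LP21}. Lu and Wang \cite{LW22, LW23} carried these ideas over to the quantum symmetric pairs of Letzter and Kolb \cite{Let99, Ko14}. They attached an $\imath$Hall algebra $\iH$ to each $\imath$quiver $(Q,\tau)$, that is, to each quiver with an involution. The main result of \cite{LW23} embeds the universal $\imath$quantum group $\tUi$ into $\iH$ when $(Q,\tau)$ is virtually acyclic, which means that every minimal oriented cycle is a $2$-cycle joining some vertex $i$ to $\tau i\ne i$.

The proof in \cite{LW23} has two long parts. The first obtains a basis of $\iH$ from a description of the singularity category of a $1$-Gorenstein algebra. The second checks in $\iH$ each relation of the Serre presentation of $\tUi$ found in \cite{CLW21}. This requires closed formulas for the $\imath$divided powers, several Hall number computations, and new quantum binomial identities. Lu and Shang \cite{LS24} later extended the theorem to all $\imath$quivers without loops.

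\subsection{}

The purpose of this paper is to give a short proof of the theorem in this generality. Put $\sqq=\sqrt q$, let $(c_{ij})_{i,j\in\I}$ be the generalized Cartan matrix of $Q$, and let $\I_\tau$ be a set of representatives of the $\tau$-orbits on the vertex set $\I$.

\begin{mainthm}[Theorem~\ref{thm:main}]
For every $\imath$quiver $(Q,\tau)$ without loops, and in particular for every virtually acyclic one, the assignments
\begin{align*}
B_i&\mapsto \frac{-1}{q-1}[S_i]\quad (i\in\I_\tau),
&\tk_i&\mapsto -q^{-1}[\bK_i]\quad(\tau i=i),\\
B_i&\mapsto \frac{\sqq}{q-1}[S_i]\quad (i\notin\I_\tau),
&\tk_i&\mapsto \sqq^{-c_{i,\tau i}/2}[\bK_i]\quad(\tau i\ne i)
\end{align*}
define an injective homomorphism of $\Q(\sqq)$-algebras $\widetilde\psi:\tUi_{|v=\sqq}\to\iH$.
\end{mainthm}

Besides textbook facts on path algebras and quantum groups, the proof quotes only the Ringel--Green theorem, on which \cite{LW23} relies as well. Everything it needs about $\imath$Hall algebras and $\imath$quantum groups is proved below.

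\subsection{}

The relations among the generators $B_i$ are complicated. However, inside the quantum group $B_i$ is a sum $X_i+F_i$, and the summands obey simple relations: the $X_i$ satisfy the ordinary quantum Serre relations, and $F_i$ moves past $X_j$ by a quadratic rule.

Left multiplication by $[S_i]$ on $\iH$ splits in the same way (Proposition~\ref{prop:simple}). One summand is the ordinary Hall multiplication by $[S_i]$. The other is a skew derivation, which removes a simple submodule. Comparing the two splittings, we can write down $\widetilde\psi$ as the restriction of an explicit linear map. Its multiplicativity comes down to the quadratic rule, so no relation among the $B_i$ has to be checked in $\iH$. Injectivity then follows from a comparison of leading terms, as in \cite{LW23}.

We also need the basis of $\iH$. It is deduced here from a direct comparison of a module with its homology (Lemma~\ref{lem:roof}) and from one count of extensions (Lemma~\ref{lem:count}). The same count yields the quadratic rule.

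\subsection{}

Several of the ideas come from earlier work. The closest is that of Kolb and Yakimov \cite[Theorem~D]{KY20}, who describe a quasi-split $\imath$quantum group as half a quantum group, extended by a torus, with a star product in which a generator acts by a multiplication plus a skew derivation. The projection used in \S\ref{subsec:Psi} is a version of their Letzter map (see also \cite{KY26}), with the roles of the two summands of $B_i$ exchanged. The skew derivations go back to Kashiwara and Lusztig \cite{Ka91, Lus93}, and formula \eqref{eq:Leibniz} is a special case of Green's formula \cite{Gr95}. Proposition~\ref{prop:span} and the method of its proof are due to Letzter and Kolb \cite[\S7]{Let02}, \cite[\S\S5--6]{Ko14}; see also \cite[Theorem~A]{KY20}. We include a proof because we need the universal version at $v=\sqq$. Lemma~\ref{lem:roof} is a form of the usual formality argument for hereditary categories, and periodic complexes are sorted by their homology and the images of their differentials already in \cite{LP21, LRW23}.

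The resemblance between $\imath$Hall products and star products is also known. For $\tau=\mathrm{Id}$, Chen, Lin and Ruan \cite{CLR22} rebuild the $\imath$Hall product from Hall numbers, quoting \cite{LW23} for the embedding of $\tUi$. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW25} realize $\tUi$ as the $\imath$Hopf algebra of a Borel subalgebra and point out the parallel with $\imath$Hall algebras. A proof of the Main Theorem along those lines would still need the basis theorem of \cite{LW23}, a formula for the product of two arbitrary modules, and the embedding of the $\imath$Hopf algebra into the Drinfeld double. Our contribution is an elementary proof of the first of these, and a direct argument which makes the other two unnecessary.

\subsection{}

Section~\ref{sec:quiver} contains two lemmas on modules over $\imath$quiver algebras. In Section~\ref{sec:Hall} we derive from them the basis of the $\imath$Hall algebra, and we compute the multiplication by a simple module. Section~\ref{sec:iQG} provides a spanning set of $\tUi$. The Main Theorem is proved in Section~\ref{sec:main}.

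\section{$\imath$Quiver algebras and acyclic modules}
\label{sec:quiver}

In this section, we view modules over an $\imath$quiver algebra as quiver representations with a differential, and we prove the homological facts needed later.

\subsection{Notations}

Let $Q$ be a finite quiver without loops, with vertex set $\I$, and let $\tau$ be an automorphism of $Q$ with $\tau^2=\mathrm{Id}$. Oriented cycles are allowed. The lattice $\Z\I$ has basis $\alpha_i$ $(i\in\I)$ and carries the $\tau$-invariant bilinear forms
\[
\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-\#\{\text{arrows } i\to j\},\qquad
(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .
\]
Put $c_{ij}=(\alpha_i,\alpha_j)$. By $\tau$-invariance, $\langle\alpha_i,\alpha_{\tau i}\rangle=c_{i,\tau i}/2$.

For an algebra $A$ given by a quiver with relations, $\nmod(A)$ is the category of finite-dimensional left modules on which all sufficiently long paths act as zero. It is closed under submodules, quotients and extensions. Ext groups are taken in the category of all $A$-modules. We write $S_i$ for the simple module at $i$, $\widehat M$ for the dimension vector of $M$, and
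\[
\chi_A(M,N)=\dim\Hom_A(M,N)-\dim\Ext^1_A(M,N).
\]
The path algebra $\K Q$ is hereditary, and $\chi_{\K Q}(M,N)=\langle\widehat M,\widehat N\rangle$.

\subsection{The $\imath$quiver algebras}

The $\imath$quiver algebra $\iLa$ of \cite[\S2.2]{LW23} is obtained from $\K Q$ by adjoining arrows $\ep_i:i\to\tau i$ $(i\in\I)$. In terms of $\ep=\sum_i\ep_i$, its relations read
\[
\ep^2=0,\qquad \ep a=\tau(a)\ep\quad(a\in\K Q).
\]
Thus $\iLa=\K Q\oplus\K Q\,\ep$. We regard $\K Q$-modules as $\iLa$-modules with $\ep=0$. The \emph{homology} of a $\iLa$-module $M$ is the $\K Q$-module $H(M)=\Ker\ep/\ep M$, and $M$ is \emph{acyclic} if $H(M)=0$. For $M\in\nmod(\iLa)$ put
\[
r(M)=\sum_{i\in\I}\dim(\ep_iM)\,\alpha_i,\qquad\text{so that}\qquad \widehat M=\widehat{H(M)}+r(M)+\tau r(M).
\]

Let $\BH\subseteq\iLa$ be the subalgebra spanned by the trivial paths $e_i$ and the $\ep_i$. The two-dimensional $\BH$-module $\bK_i=\BH e_i$ is the projective cover of $S_i$ and the injective hull of $S_{\tau i}$. It becomes a $\iLa$-module when the arrows of $Q$ act as zero. For $\mu=\sum_i\mu_i\alpha_i\in\N\I$, let $\bK_\mu=\bigoplus_i\bK_i^{\oplus\mu_i}$. By linear algebra, the restriction of $M\in\nmod(\iLa)$ to $\BH$ is the direct sum of $\bK_{r(M)}$ and a semisimple module of dimension vector $\widehat{H(M)}$. In particular, an acyclic module $K$ restricts to $\bK_{r(K)}$, which is projective and injective over $\BH$.

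\subsection{Acyclic modules}

\begin{lemma}
\label{lem:acyclic}
Let $K,M,N\in\nmod(\iLa)$.
\begin{enumerate}
\item[(a)] $K$ is acyclic if and only if it has projective dimension at most $1$.
\item[(b)] If $K$ is acyclic, then $\Ext^2_{\iLa}(N,K)=0$ and
\[
\chi_{\iLa}(N,K)=\langle\widehat N,\tau r(K)\rangle,\qquad \chi_{\iLa}(K,N)=\langle r(K),\widehat N\rangle .
\]
\item[(c)] If $K$ is acyclic and $L$ is an extension of $M$ by $K$ or of $K$ by $M$, then $H(L)\cong H(M)$ and $r(L)=r(M)+r(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension in (c) splits over $\BH$. Hence $r$ is additive on it, and the map between $L$ and $M$ is bijective on homology. This proves (c).

Let $\K Q_0$ and $\K Q_1$ be the spans of the trivial paths and of the arrows of $Q$. Unmarked tensor products in this proof are over $\K Q_0$. For an $\BH$-module $V$, make $V'=\K Q_1\otimes V$ an $\BH$-module by $\ep(h\otimes x)=\tau(h)\otimes\ep x$. Then $\bK_i'\cong\bigoplus_{i\to j}\bK_j$, the sum being over the arrows of $Q$ starting at $i$. As a right $\BH$-module, $\iLa=\K Q\otimes\BH$ is projective. Moreover $\iLa\otimes_\BH V=\K Q\otimes V$, with $\ep(a\otimes x)=\tau(a)\otimes\ep x$. The standard resolution of $M$ over $\K Q$ therefore takes the form
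\begin{equation}
\label{eq:standard}
0\longrightarrow\iLa\otimes_\BH M'\stackrel{d}{\longrightarrow}\iLa\otimes_\BH M\longrightarrow M\longrightarrow0,
\end{equation}
where $d(a\otimes h\otimes x)=ah\otimes x-a\otimes hx$. Both maps commute with $\ep$, so this is an exact sequence of $\iLa$-modules.

If $M$ is acyclic, then $M$ and $M'$ are projective over $\BH$, and \eqref{eq:standard} is a projective resolution. Conversely, $\iLa$ is acyclic, and hence so is every projective module. By the exact homology sequence, so is every module of projective dimension at most $1$. This proves (a).

We have $\Ext^n_{\iLa}(\iLa\otimes_\BH V,N)=\Ext^n_\BH(V,N)$ for all $n$. If $M$ or $N$ is acyclic, these groups vanish for $n\ge1$ and $V=M,M'$. In that case \eqref{eq:standard} gives $\Ext^2_{\iLa}(M,N)=0$ and
\[
\chi_{\iLa}(M,N)=\dim\Hom_\BH(M,N)-\dim\Hom_\BH(M',N).
\]
Now (b) follows from $\dim\Hom_\BH(V,\bK_i)=\dim e_{\tau i}V$ and $\dim\Hom_\BH(\bK_i,V)=\dim e_iV$.
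\end{proof}

\subsection{A module and its homology}

\begin{lemma}
\label{lem:roof}
Every $M\in\nmod(\iLa)$ fits into exact sequences
\[
0\to K_1\to Z\to M\to0,\qquad 0\to K_2\to Z\to H(M)\to0
\]
in $\nmod(\iLa)$, with $K_1$ and $K_2$ acyclic.
\end{lemma}

\begin{proof}
Let ${}^\tau M$ be $M$ with the action of $\K Q$ twisted by $\tau$. Then $\ep:{}^\tau M\to\ep M$ is a surjection of $\K Q$-modules. As $\K Q$ is hereditary, it induces a surjection on $\Ext^1_{\K Q}(H(M),-)$. So the sequence $0\to\ep M\to\Ker\ep\to H(M)\to0$ is the pushout of an exact sequence of $\K Q$-modules
\[
0\longrightarrow{}^\tau M\stackrel{g}{\longrightarrow}E\stackrel{p}{\longrightarrow}H(M)\longrightarrow0 .
\]
In other words, $p$ lifts to a homomorphism $f:E\to\Ker\ep$ with $fg=\ep$.

Make $Z=M\oplus E$ a $\iLa$-module by $\ep(x,y)=(0,g(x))$. Then $H(Z)=\Coker g$. The maps $(x,y)\mapsto x+f(y)$ and $(x,y)\mapsto p(y)$ are surjective $\iLa$-homomorphisms from $Z$ to $M$ and to $H(M)$. Both are bijective on homology, so their kernels are acyclic.
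\end{proof}

\section{The $\imath$Hall algebras}
\label{sec:Hall}

In this section, we recall the definition of $\iH$, find a basis of it, and describe the left multiplication by $[S_i]$.

\subsection{Ringel-Hall algebras}

Let $A$ be $\K Q$ or $\iLa$. The Ringel-Hall algebra $\ch(A)$ is the associative $\Q(\sqq)$-algebra with basis the isomorphism classes in $\nmod(A)$ and product
\[
[N]\diamond[M]=\frac1{|\Hom_A(N,M)|}\sum_{\xi\in\Ext^1_A(N,M)}[E_\xi],
\]
where $E_\xi\supseteq M$ is the middle term of $\xi$.

\begin{lemma}
\label{lem:count}
Let $K\subseteq L$ and $N$ be in $\nmod(A)$, with $\Ext^2_A(N,K)=0$. Then
\[
\frac1{|\Hom_A(N,L)|}\sum_{\xi\in\Ext^1_A(N,L)}[E_\xi/K]=q^{-\chi_A(N,K)}\,[N]\diamond[L/K].
\]
\end{lemma}

\begin{proof}
The map $\Ext^1_A(N,L)\to\Ext^1_A(N,L/K)$ sends $\xi$ to an extension with middle term $E_\xi/K$. By the long exact sequence, this map is onto and its kernel has order
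\[
q^{-\chi_A(N,K)}\,|\Hom_A(N,L)|\big/|\Hom_A(N,L/K)|.\qedhere
\]
\end{proof}

\subsection{Semi-derived Hall algebras}

Let $I$ be the two-sided ideal of $\ch(\iLa)$ generated by
\begin{itemize}
\item $[K]-[K']$, for acyclic $K,K'$ with $r(K)=r(K')$;
\item $[L]-[K\oplus M]$, for exact sequences $0\to K\to L\to M\to0$ with $K$ acyclic.
\end{itemize}
The semi-derived Hall algebra $\mathcal{SDH}(\iLa)$ is obtained from $\ch(\iLa)/I$ by inverting the classes of all acyclic modules. It is graded by dimension vectors. The \emph{$\imath$Hall algebra} $\iH$ is the same space with the product
\[
x*y=\sqq^{\langle\alpha,\beta\rangle}x\diamond y\qquad(\deg x=\alpha,\ \deg y=\beta).
\]
By Lemma~\ref{lem:acyclic}(a), this is the definition of \cite[\S\S3.2--3.3]{LW23}, which is phrased in terms of modules of projective dimension at most $1$ and their restrictions to $\BH$.

\subsection{An $\imath$Hall basis}

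Define a linear map
\[
\pi:\ch(\iLa)\longrightarrow\ch(\K Q)[t_i^{\pm1}\mid i\in\I],\qquad [M]\mapsto[H(M)]\,t^{r(M)} .
\]
Its kernel $I'$ is spanned by the elements $[M]-[M^\circ]$, where $M^\circ=H(M)\oplus\bK_{r(M)}$.

\begin{lemma}
\label{lem:ideal}
The subspace $I'$ is a two-sided ideal. It contains $I$, and it maps to zero in $\mathcal{SDH}(\iLa)$.
\end{lemma}

\begin{proof}
Fix $N\in\nmod(\iLa)$, and let $0\to K\to L\to M\to0$ be exact with $K$ acyclic. For $\xi\in\Ext^1_{\iLa}(N,L)$, Lemma~\ref{lem:acyclic}(c) gives $\pi([E_\xi])=\pi([E_\xi/K])\,t^{r(K)}$. Hence, by Lemmas~\ref{lem:count} and \ref{lem:acyclic}(b),
\[
\pi([N]\diamond[L])=q^{-\langle\widehat N,\tau r(K)\rangle}\,\pi([N]\diamond[M])\,t^{r(K)} .
\]
Apply this to the two sequences of Lemma~\ref{lem:roof}. Since $r(K_2)=r(Z)=r(M)+r(K_1)$, we obtain
\[
\pi([N]\diamond[M])=q^{-\langle\widehat N,\tau r(M)\rangle}\,\pi([N]\diamond[H(M)])\,t^{r(M)}
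\]
for every $M$. The right side is the same for $M$ and $M^\circ$, so $I'$ is a left ideal.

The duality $D=\Hom_\K(-,\K)$ is an anti-isomorphism from $\ch(\iLa)$ to the corresponding algebra for $(Q^{\rm op},\tau)$. It carries $I'$ onto its counterpart, because $H(DM)\cong DH(M)$ and $r(DM)=\tau r(M)$. So $I'$ is a right ideal as well. It contains the generators of $I$ by Lemma~\ref{lem:acyclic}(c).

Finally, we compute in $\ch(\iLa)/I$. There, for acyclic $K$ and any $N$,
\begin{equation}
\label{eq:NK}
[N]\diamond[K]=q^{-\langle\widehat N,\tau r(K)\rangle}[N\oplus K].
\end{equation}
In the notation of Lemma~\ref{lem:roof} we have $[K_2]=[\bK_{r(M)}\oplus K_1]$. Multiplying this on the left by $[H(M)]$ gives the last equality in
\[
[M\oplus K_1]=[Z]=[H(M)\oplus K_2]=[M^\circ\oplus K_1].
\]
Thus $([M]-[M^\circ])\diamond[K_1]=0$ by \eqref{eq:NK}, and $[K_1]$ is invertible in $\mathcal{SDH}(\iLa)$.
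\end{proof}

In particular $[M]=[M^\circ]$ in $\iH$. Together with Lemma~\ref{lem:acyclic}(b),(c), this gives
\begin{equation}
\label{eq:KM}
[\bK_i]*[M]=\sqq^{\langle\alpha_{\tau i}-\alpha_i,\widehat M\rangle}[M\oplus\bK_i]
=\sqq^{(\alpha_{\tau i}-\alpha_i,\widehat M)}[M]*[\bK_i].
\end{equation}
The exponents vanish when $\widehat M$ is $\tau$-invariant, so the $[\bK_i]$ commute with each other. Let $\tT$ be the subalgebra of $\iH$ generated by the $[\bK_i]^{\pm1}$. We now recover \cite[Theorem~3.6]{LW23}.

\begin{proposition}
\label{prop:basis}
The elements $[M]*\prod_i[\bK_i]^{\mu_i}$, where $[M]$ runs over the isomorphism classes in $\nmod(\K Q)$ and $\mu\in\Z\I$, form a basis of $\iH$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ideal}, $\mathcal{SDH}(\iLa)$ is the localization of $\ch(\iLa)/I'$ at the classes $[\bK_\nu]$, $\nu\in\N\I$. This quotient has the basis $[M\oplus\bK_\mu]$, with $M\in\nmod(\K Q)$ and $\mu\in\N\I$. By Lemma~\ref{lem:acyclic}(c), multiplication by $[\bK_\nu]$ on either side sends $[M\oplus\bK_\mu]$ to a power of $q$ times $[M\oplus\bK_{\mu+\nu}]$. So the nonzero multiples of the $[\bK_\nu]$ form an Ore set of non-zero-divisors, and the quotient embeds into its localization. Spanning and linear independence now follow by clearing denominators on the right. The twist only rescales the elements in question.
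\end{proof}

\subsection{Multiplication by a simple module}

Let $\tH$ be $\ch(\K Q)$ with the twisted product $[N]\cdot[M]=\sqq^{\langle\widehat N,\widehat M\rangle}[N]\diamond[M]$. By Proposition~\ref{prop:basis}, we may view $\tH$ as a subspace of $\iH$, and $x\otimes t\mapsto x*t$ is a linear isomorphism $\tH\otimes\tT\to\iH$. We extend the dot product to a left action of $\tH$ on $\iH$ by
\[
y\cdot(x*t)=(y\cdot x)*t\qquad(x,y\in\tH,\ t\in\tT).
\]
For $i\in\I$, define a linear operator $\partial_i$ on $\tH$ by
\[
\partial_i[M]=\sqq^{-\langle\alpha_i,\widehat M-\alpha_i\rangle}\sum_{0\ne s\in\Hom(S_i,M)}[\Coker s].
\]

\begin{proposition}
\label{prop:simple}
For $i,j\in\I$ and $x\in\tH$, we have
\begin{align}
[S_i]*x&=[S_i]\cdot x+\sqq^{-c_{i,\tau i}/2}\,[\bK_i]*\partial_{\tau i}(x),
\label{eq:split}\\
\partial_i([S_j]\cdot x)&=\sqq^{-c_{ij}}\,[S_j]\cdot\partial_i(x)+\delta_{ij}(q-1)\,x.
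\label{eq:Leibniz}
\end{align}
\end{proposition}

\begin{proof}
We may take $x=[M]$ with $M\in\nmod(\K Q)$.

In an extension $0\to M\to E\to S_i\to0$ of $\iLa$-modules, $\ep$ kills $M$ and takes values in $M$. So it amounts to a $\K Q$-homomorphism $s$ from ${}^\tau S_i=S_{\tau i}$ to $M$. Any $s$ can be combined with any extension of $\K Q$-modules, and an equivalence of $\K Q$-extensions commutes with $\ep$ exactly when the two maps $s$ agree. Hence
\[
\Ext^1_{\iLa}(S_i,M)=\Ext^1_{\K Q}(S_i,M)\times\Hom(S_{\tau i},M),
\]
while $\Hom(S_i,M)$ is the same over both algebras. The terms of $[S_i]*[M]$ with $s=0$ add up to $[S_i]\cdot[M]$. Now fix $s\ne0$, with cokernel $C$. Then $H(E)=C$ and $r(E)=\alpha_i$, so $[E]=[C\oplus\bK_i]$ whatever the underlying $\K Q$-extension is. By \eqref{eq:KM} and $\widehat M=\widehat C+\alpha_{\tau i}$, the terms with this $s$ add up to
\[
\sqq^{\langle\alpha_i,\widehat M\rangle}q^{-\langle\alpha_i,\widehat M\rangle}[C\oplus\bK_i]
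=\sqq^{-\langle\alpha_i,\alpha_{\tau i}\rangle-\langle\alpha_{\tau i},\widehat C\rangle}[\bK_i]*[C].
\]
Summing over $s$ proves \eqref{eq:split}.

For \eqref{eq:Leibniz} we work over $\K Q$. With $e=\langle\alpha_j,\widehat M\rangle-\langle\alpha_i,\widehat M+\alpha_j-\alpha_i\rangle$, we have
\[
\partial_i([S_j]\cdot[M])=\frac{\sqq^e}{|\Hom(S_j,M)|}\sum_{\xi\in\Ext^1(S_j,M)}\ \sum_{0\ne s:S_i\to E_\xi}[E_\xi/s(S_i)].
\]
Consider first a fixed nonzero $s:S_i\to M$, and put $C=M/s(S_i)$. By Lemma~\ref{lem:count}, its contribution is
\[
\sqq^eq^{-\langle\alpha_j,\alpha_i\rangle}[S_j]\diamond[C]=\sqq^{-c_{ij}-\langle\alpha_i,\widehat C\rangle}[S_j]\cdot[C].
\]
These contributions add up to $\sqq^{-c_{ij}}[S_j]\cdot\partial_i[M]$. A map $s$ whose image is not in $M$ exists only if $i=j$ and $\xi=0$. In that case $e=0$, and there are $(q-1)|\Hom(S_j,M)|$ such maps, each with cokernel isomorphic to $M$. This gives the second term of \eqref{eq:Leibniz}.
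\end{proof}

\section{Quantum groups and $\imath$quantum groups}
\label{sec:iQG}

In this section, we define $\tUi$ and find a spanning set for it. All algebras are over $\Q(\sqq)$ with quantum parameter $\sqq$, and we omit the subscript $|v=\sqq$; see also Remark~\ref{rem:special}.

\subsection{Quantum groups}

For $i\ne j$, let
\[
p_{ij}(x)=\sum_{n=0}^{1-c_{ij}}(-1)^n\qbinom{1-c_{ij}}{n}_\sqq x_i^nx_jx_i^{1-c_{ij}-n}
\]
be the quantum Serre polynomial. Let $\mathbf f$ be the algebra with generators $\theta_i$ $(i\in\I)$ and relations $p_{ij}(\theta)=0$. A word $w=i_1\cdots i_n$ in $\I$ has length $|w|=n$ and weight $\wt w=\alpha_{i_1}+\dots+\alpha_{i_n}$. For any family $(x_i)_{i\in\I}$ we write $x_w=x_{i_1}\cdots x_{i_n}$. If the $x_i$ are invertible and commute, we also write $x_\mu=\prod_ix_i^{\mu_i}$ for $\mu\in\Z\I$. Fix a set $\mathcal W$ of words such that $\{\theta_w\mid w\in\mathcal W\}$ is a basis of $\mathbf f$.

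The algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $\tK_i,\tK_i'$ $(i\in\I)$, with relations
\begin{gather*}
E_iF_j-F_jE_i=\delta_{ij}\frac{\tK_i-\tK_i'}{\sqq-\sqq^{-1}},\qquad p_{ij}(E)=p_{ij}(F)=0\quad(i\ne j),\\
\tK_iE_j=\sqq^{c_{ij}}E_j\tK_i,\qquad \tK_iF_j=\sqq^{-c_{ij}}F_j\tK_i,\\
\tK_i'E_j=\sqq^{-c_{ij}}E_j\tK_i',\qquad \tK_i'F_j=\sqq^{c_{ij}}F_j\tK_i'.
\end{gather*}
We use two standard facts; cf.\ \cite[Chapter~4]{Ja96}, \cite[Chapter~3]{Lus93}. First, the elements $E_uF_w\tK_\mu\tK'_\nu$ with $u,w\in\mathcal W$ and $\mu,\nu\in\Z\I$ form a basis of $\tU$. Second, there is an algebra homomorphism $\Delta:\tU\to\tU\otimes\tU$ for which $\tK_i,\tK_i'$ are group-like and
\[
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes\tK_i'+1\otimes F_i .
\]

\subsection{The $\imath$quantum group $\tUi$}

Put
\[
X_i=E_{\tau i}\tK_i',\qquad B_i=X_i+F_i,\qquad\tk_i=\tK_i\tK_{\tau i}' .
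\]
The \emph{universal $\imath$quantum group} $\tUi$ is the subalgebra of $\tU$ generated by the $B_i$ and the $\tk_i^{\pm1}$. Let $\tUio$ be the subalgebra generated by the $\tk_i^{\pm1}$. The definitions give
\begin{align}
\tk_iz_j&=\sqq^{c_{\tau i,j}-c_{ij}}z_j\tk_i\qquad\text{for }z_j=X_j,\ F_j,\ B_j,
\label{eq:kX}\\
F_iX_j&=\sqq^{-c_{ij}}X_jF_i+\delta_{\tau i,j}\frac{\tK_i'\tK_{\tau i}'-\tk_i}{\sqq-\sqq^{-1}},
\label{eq:FX}\\
\Delta(X_i)&=X_i\otimes\tK_i'+\tk_{\tau i}\otimes X_i .
\label{eq:DX}
\end{align}
For $u=i_1\cdots i_n$ we have $X_u=\sqq^{-\sum_{a<b}c_{i_a,\tau i_b}}E_{\tau u}\tK'_{\wt u}$. The exponent depends only on $\wt u$, because $c_{i,\tau j}=c_{j,\tau i}$. Hence $p_{ij}(X)=0$, and the elements
\begin{equation}
\label{eq:monomial}
m=X_uF_w\tK'_\nu\tk_\mu\qquad(u,w\in\mathcal W,\ \mu,\nu\in\Z\I)
\end{equation}
form a basis of $\tU$. We call them \emph{monomials}. The \emph{length} of $m$ is $|u|+|w|$, and $m$ is \emph{pure} if $\mu=0$.

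\subsection{A spanning set}

The next result is needed only for the injectivity of $\widetilde\psi$.

\begin{proposition}[cf.\ \cite{Let02, Ko14}]
\label{prop:span}
The elements $B_w\tk_\mu$ with $w\in\mathcal W$ and $\mu\in\Z\I$ span $\tUi$.
\end{proposition}

\begin{proof}
Fix $i\ne j$, and put $p=p_{ij}$ and $\lambda=(1-c_{ij})\alpha_i+\alpha_j$. Call a word $w$ \emph{small} if $\lambda-\wt w\in\N\I\setminus\{0\}$. No Serre polynomial involves a small word, so all small words lie in $\mathcal W$. Set
\[
Y=p(B),\qquad \mathbf L=\sum_{w\text{ small}}B_w\tUio .
\]
It suffices to show that $Y\in\mathbf L$. Indeed, the $B_i$ then satisfy the relations of $\mathbf f$ up to shorter words with coefficients in $\tUio$, and the proposition follows from \eqref{eq:kX} by induction on the length of words.

If $j=\tau i$ and $c_{ij}=0$, then \eqref{eq:FX} gives $Y=(\tk_i-\tk_j)/(\sqq-\sqq^{-1})\in\mathbf L$. We exclude this case. Then $\lambda$ is not of the form $\beta+\tau\beta$ with $\beta\in\N\I$, as one sees from the coefficients of $\alpha_j$ and $\alpha_{\tau j}$.

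\smallskip
\emph{Step 1: every pure monomial \eqref{eq:monomial} occurring in $Y$ has $\nu\ne0,\lambda$.}
Suppose that two families satisfy $y_ax_b=\sqq^{-c_{ab}}x_by_a$ for all $a,b\in\I$. Moving the $x$'s to the left gives
\[
p(x+y)=p(x)+p(y)+\sum_{u,w\text{ small}}\gamma_{u,w}\,x_uy_w,
\]
with scalars $\gamma_{u,w}$ that do not depend on the families. For $x_a=F_a\otimes\tK_a'$ and $y_a=1\otimes F_a$ this reads $0=\Delta(p(F))=\sum\gamma_{u,w}F_u\otimes\tK'_{\wt u}F_w$. So all $\gamma_{u,w}$ are zero.

Now expand $Y=p(X+F)$ by moving the $X$'s to the left with \eqref{eq:FX}. The terms in which the last summand of \eqref{eq:FX} is never used add up to $p(X)+p(F)=0$. Every other term is a multiple of a monomial $X_uF_w\tK'_{\beta+\tau\beta}\tk_\mu$, with $u,w$ small and with $\beta,\mu\in\N\I$ not both zero. This proves Step~1.

\smallskip
\emph{Step 2: no pure monomial occurs in $Y$.}
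Write $\Delta(Y)=\sum_mY_m\otimes m$, where $m$ runs over the monomials. Since $\Delta(B_a)\in B_a\otimes\tK_a'+\tUio\otimes\tU$, we have
\begin{equation}
\label{eq:DY}
\Delta(Y)\in Y\otimes\tK'_\lambda+\mathbf L\otimes\tU .
\end{equation}
On the other hand, for $m$ as in \eqref{eq:monomial}, the formulas for $\Delta(X_a)$ and $\Delta(F_a)$ give
\begin{equation}
\label{eq:Dm}
\Delta(m)\in\tK'_\nu\,\tk_{\mu+\tau\wt u}\otimes m+\sum_{m'}\tU\otimes m',
\end{equation}
where $m'$ runs over the monomials that are shorter than $m$ and have the same $\mu$.

Suppose that $m=X_uF_w\tK'_\nu$ is a longest pure monomial occurring in $Y$, with coefficient $c\ne0$. Then $Y_m=c\,\tK'_\nu\tk_{\tau\wt u}$ by \eqref{eq:Dm}. As $\nu\ne\lambda$, we have $Y_m\in\mathbf L$ by \eqref{eq:DY}, say $Y_m=\sum_{w'}B_{w'}t_{w'}$ with $w'$ small and $t_{w'}\in\tUio$. If $w'$ is a longest word with $t_{w'}\ne0$, then the monomials of $X_{w'}t_{w'}$ occur in $Y_m$. So $w'$ is empty and $Y_m\in\tUio$. This contradicts $\nu\ne0$, and proves Step~2.

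\smallskip
By Step~2 and \eqref{eq:Dm}, $Y_m=0$ for every pure monomial $m$. Taking $m=\tK'_\lambda$ in \eqref{eq:DY}, we get $0\in Y+\mathbf L$, as required.
\end{proof}

\section{$\imath$Hall algebras and $\imath$quantum groups}
\label{sec:main}

In this section, we construct $\widetilde\psi$ by matching \eqref{eq:FX} with \eqref{eq:Leibniz}, and we prove the Main Theorem.

\subsection{The Ringel-Green theorem}

Denote the prescribed images of $B_i$ and $\tk_i$ by $\sigma_i=a_i[S_i]$ and $\kappa_i=b_i[\bK_i]$, so that
\[
a_i=\begin{cases}-1/(q-1)&\text{if }i\in\I_\tau,\\ \sqq/(q-1)&\text{if }i\notin\I_\tau,\end{cases}
\qquad
b_i=\begin{cases}-q^{-1}&\text{if }\tau i=i,\\ \sqq^{-c_{i,\tau i}/2}&\text{if }\tau i\ne i.\end{cases}
\]
We only use that these scalars are nonzero and satisfy
\begin{equation}
\label{eq:scalars}
(q-1)\,\sqq^{-c_{i,\tau i}/2}\,a_ia_{\tau i}=-\frac{b_i}{\sqq-\sqq^{-1}} .
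\end{equation}

\begin{theorem}[{\cite{Rin90, Gr95}; see \cite[Theorem~3.16]{Sch06}}]
\label{thm:RG}
For a finite quiver $Q$ without loops, $\theta_i\mapsto\sigma_i$ defines an injective algebra homomorphism $R:\mathbf f\to(\tH,\,\cdot\,)$.
\end{theorem}

The usual statement differs from this one by rescaling each $[M]$ by $|\operatorname{Aut}M|$ and each $\theta_i$ by a nonzero scalar.

\subsection{A linear map}
\label{subsec:Psi}

Let $\mathbf A$ be the span of the monomials \eqref{eq:monomial} with $\nu\in\N\I$. By \eqref{eq:FX}, it is the subalgebra of $\tU$ generated by the $X_i,F_i,\tK_i',\tk_i^{\pm1}$, so it contains $\tUi$. Its left ideal
\[
\mathbf J=\sum_i\mathbf AF_i+\sum_i\mathbf A\tK_i'
\]
is spanned by the monomials in $\mathbf A$ for which $w$ is nonempty or $\nu\ne0$. We can therefore define a linear map
\[
\Psi:\mathbf A\longrightarrow\iH,\qquad \Psi(\mathbf J)=0,\quad\Psi(X_u\tk_\mu)=R(\theta_u)*\kappa_\mu\quad(u\in\mathcal W,\ \mu\in\Z\I).
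\]
Since $p_{ij}(X)=0$, the last formula holds for all words $u$.

\begin{proposition}
\label{prop:Psi}
For $i\in\I$ and $y\in\mathbf A$, we have
\[
\Psi(\tk_i^{\pm1}y)=\kappa_i^{\pm1}*\Psi(y),\qquad\Psi(B_iy)=\sigma_i*\Psi(y).
\]
\end{proposition}

\begin{proof}
The definition of $\Psi$ shows that, for all $y\in\mathbf A$,
\begin{equation}
\label{eq:PsiX}
\Psi(X_jy)=\sigma_j\cdot\Psi(y),\qquad\Psi(y\tk_\mu)=\Psi(y)*\kappa_\mu .
\end{equation}
Both sides of the asserted formulas vanish for $y\in\mathbf J$. So we may assume that $y=X_u$ for a word $u$. Put $x=\Psi(y)=R(\theta_u)$. The first formula follows by comparing \eqref{eq:kX} with \eqref{eq:KM}.

For $z\in\tH$ put $D_i(z)=a_i\sqq^{-c_{i,\tau i}/2}[\bK_i]*\partial_{\tau i}(z)$. Then \eqref{eq:split} says that $\sigma_i*x=\sigma_i\cdot x+D_i(x)$. In view of $B_i=X_i+F_i$ and \eqref{eq:PsiX}, it remains to prove that
\[
\Psi(F_iy)=D_i(x).
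\]
We use induction on $|u|$. Both sides vanish if $u$ is empty. By \eqref{eq:FX}, and because $\tK_i'\tK_{\tau i}'y\in\mathbf J$,
\[
\Psi(F_iX_jy)=\sqq^{-c_{ij}}\,\sigma_j\cdot\Psi(F_iy)-\delta_{\tau i,j}\,\frac{b_i}{\sqq-\sqq^{-1}}\,[\bK_i]*x .
\]
By \eqref{eq:KM}, we have $[\bK_i]*(\sigma_j\cdot z)=\sqq^{c_{\tau i,j}-c_{ij}}\sigma_j\cdot([\bK_i]*z)$ for $z\in\tH$. Hence \eqref{eq:Leibniz} gives
\[
D_i(\sigma_j\cdot x)=\sqq^{-c_{ij}}\,\sigma_j\cdot D_i(x)+\delta_{\tau i,j}\,(q-1)\,\sqq^{-c_{i,\tau i}/2}a_ia_{\tau i}\,[\bK_i]*x .
\]
The two right sides agree by the induction hypothesis and \eqref{eq:scalars}. This is the assertion for the word $ju$.
\end{proof}

\subsection{Realization of $\tUi$}

\begin{theorem}
\label{thm:main}
Let $(Q,\tau)$ be an $\imath$quiver without loops. The restriction of $\Psi$ to $\tUi$ is an injective homomorphism of $\Q(\sqq)$-algebras $\widetilde\psi:\tUi\to\iH$, with $\widetilde\psi(B_i)=a_i[S_i]$ and $\widetilde\psi(\tk_i)=b_i[\bK_i]$ for all $i\in\I$.
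\end{theorem}

\begin{proof}
We have $\Psi(1)=1$. By Proposition~\ref{prop:Psi}, $\Psi$ sends every product of the generators $B_i,\tk_i^{\pm1}$ to the corresponding $*$-product of the $\sigma_i,\kappa_i^{\pm1}$. So $\widetilde\psi$ is an algebra homomorphism with the stated values.

By \eqref{eq:split}, \eqref{eq:KM} and induction on $|w|$,
\[
\widetilde\psi(B_w\tk_\mu)\in R(\theta_w)*\kappa_\mu+\sum_{\dim M<|w|}[M]*\tT,
\]
where the $M$ lie in $\nmod(\K Q)$. Here $R(\theta_w)$ is a combination of modules of dimension $|w|$. The leading terms $R(\theta_w)*\kappa_\mu$, for $w\in\mathcal W$ and $\mu\in\Z\I$, are linearly independent by Theorem~\ref{thm:RG} and Proposition~\ref{prop:basis}. So $\widetilde\psi$ sends the spanning family of Proposition~\ref{prop:span} to a linearly independent family, and is therefore injective.
\end{proof}

\begin{remark}
\label{rem:special}
We defined $\tUi_{|v=\sqq}$ as a subalgebra of $\tU_{|v=\sqq}$. One may instead take the algebra $\mathbf P$ obtained by setting $v=\sqq$ in the Serre presentation over $\Q(v)$, see \cite{CLW21} and \cite[Theorem~4.2]{LW23}. The two algebras coincide, and only the shape of the presentation matters for this.

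The presentation says that the $\tk_i$ commute, that \eqref{eq:kX} holds for the $B_j$, and that each $p_{ij}(B)$ equals a certain combination of elements $B_w\tk_\mu$ with $w$ small, the coefficients being regular at $v=\sqq$. Expand both sides of such a relation over $\Q(v)$, as in Step~1 of the proof of Proposition~\ref{prop:span}. Only monomials built from small words appear, and their coefficients specialize to those of the same expansion at $v=\sqq$. So the relation holds in $\tU_{|v=\sqq}$, and we get a surjection $\mathbf P\to\tUi_{|v=\sqq}$. By induction on length, the $B_w\tk_\mu$ with $w\in\mathcal W$ span $\mathbf P$. Their images are linearly independent by the proof of Theorem~\ref{thm:main}, so the surjection is an isomorphism.
\end{remark}

\end{document}
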